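# Liouville properties, positivity preservation and operator cores on incomplete manifolds: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bisterzo, Lincastri and Veronelli recently established a hierarchy relating $L^p$-Liouville properties, positivity preservation and realizations of Schrödinger operators on arbitrary Riemannian manifolds. They also proved removal theorems for closed sets of locally finite Hausdorff measure. We give short proofs of these main theorems at full strength, using only textbook analysis. The proofs need no monotone approximation, no regularity theory for subharmonic distributions and no capacities. We also answer two questions left open in their paper. In particular, we show that essential self-adjointness of the Laplacian does not imply $L^2$-positivity preservation.

## 1. Introduction

### 1.1 The theorems

Manifolds are smooth, connected, Riemannian and without boundary, but need not be complete. Functions are real, differential inequalities are distributional, and $\langle f,g\rangle=\int fg$. Throughout,
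$$1<p<\infty,\qquad q=\frac p{p-1},\qquad c=\frac{4\lambda_1}{pq},\qquad I=(-c,\infty),$$
where $\lambda_1\ge0$ is the bottom of the spectrum of $-\Delta$ on $M$. Put
$$S^p_\lambda=\{u\in L^p:\ u\ge0,\ \Delta u\ge\lambda u\},\qquad H^p_\lambda=\{u\in L^p:\ \Delta u=\lambda u\}.$$
The *Liouville properties* of [BLV] say that these sets contain only constants. If $\lambda>0$ or $\operatorname{vol}M=\infty$, this is the same as saying that they equal $\{0\}$. *Positivity preservation* is the property
$$(\mathrm{PP}^p_\lambda)\qquad u\in L^p,\quad(\lambda-\Delta)u\ge0\quad\Longrightarrow\quad u\ge0.$$

Let $A=-\Delta+V$. Its maximal realization $A_{p,\max}$ has domain $\{u\in L^p: Vu\in L^1_{\rm loc},\ Au\in L^p\}$. For $V\in L^p_{\rm loc}$, the minimal realization $A_{p,\min}$ is the closure of $A|_{C_c^\infty}$ in $L^p$. Thus $C_c^\infty$ is a core for $A_{p,\max}$ exactly when $A_{p,\min}=A_{p,\max}$.

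We say that $T$ *generates* if $-T$ is the generator of a strongly continuous contraction semigroup. We write $\mathrm{ESA}_V$ for essential self-adjointness of $A|_{C_c^\infty}$. Finally, $\mathcal D=\{u\in L^2:\Delta u\in L^2\}$ carries the graph norm, and $\mathcal D_+$ is its cone of nonnegative elements.

**Theorem A (the hierarchy).** On every manifold $M$ the following hold.

**(a)** Each of the statements $\mathrm{PP}^p_\lambda$, $S^p_\lambda=\{0\}$ and $H^p_\lambda=\{0\}$ holds for all $\lambda\in I$ if it holds for one. The first two are equivalent; call them $(\mathrm P_p)$. They imply the third; call it $(\mathrm U_p)$.

**(b)** $(\mathrm P_p)$ holds if and only if $S^p_0$ contains only constants. If $(\mathrm U_p)$ holds, then $H^p_0$ contains only constants. The converse is true when $\lambda_1>0$ and $\operatorname{vol}M=\infty$.

**(c)** $(\mathrm U_p)$ holds if and only if $(-\Delta)_{q,\min}$ generates. If $(\mathrm P_p)$ holds, then $A_{q,\min}$ generates for every $0\le V\in L^q_{\rm loc}$.

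**(d)** For $0\le V\in L^p_{\rm loc}\cap L^q_{\rm loc}$,
$$A_{p,\min}=A_{p,\max}\iff A_{q,\min}=A_{q,\max}\iff A_{p,\min}\text{ and }A_{q,\min}\text{ both generate}.$$
These statements hold if both $(\mathrm P_p)$ and $(\mathrm P_q)$ do.

**(e)** $(\mathrm P_2)$ implies $\mathrm{ESA}_V$ for every $V\in L^2_{\rm loc}$ bounded below. Moreover,
$$(\mathrm U_2)\iff\mathrm{ESA}_0\iff\mathrm{ESA}_V\text{ for every }V\in L^\infty.$$
If nonnegative test functions are dense in $\mathcal D_+$, then $(\mathrm P_2)$ holds.

**(f)** Let $\lambda\ge0$ and $1\le r\le s<\infty$. If $S^r_\lambda$ contains only constants, so does $S^s_\lambda$.

For $n\ge3$ and $1<q\le n/2$, that is, $p\ge n/(n-2)$, let $\mathcal H^h$ be the Hausdorff measure with gauge
$$h(\delta)=\begin{cases}\delta^{\,n-2q},&2q<n,\\ \big(1+\log_+(1/\delta)\big)^{1-q},&2q=n.\end{cases}$$

**Theorem B (removal of closed sets).** Let $N$ be a manifold of dimension $n\ge3$, and let $1<q\le n/2$. Let $K\subset N$ be closed, and suppose that $\mathcal H^h$ is finite on compact subsets of $K$. Put $M=N\setminus K$.

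**(a)** $K$ has volume zero and $M$ is connected. If $u\in L^p_{\rm loc}(N)$ and $\Delta u\ge0$ on $M$, then $\Delta u\ge0$ on $N$.

**(b)** Suppose $N$ is complete. Then $S_0^s(M)$ contains only constants for $p\le s<\infty$. Also, $A_{r,\min}$ generates on $L^r(M)$ whenever $1<r\le q$ and $0\le V\in L^r_{\rm loc}(M)$.

These two theorems contain all the results stated in the introduction of [BLV]:

| Statement in [BLV] | Here |
|---|---|
| Theorem 1.1, arrows (4), (6), (8), (9), (10) | A(a), A(b) |
| Theorem 1.1, arrows (1), (2), (3), (5), (7) | A(e) |
| Theorem 1.2, arrows (3), (5), (6), (7) | A(a), A(b) |
| Theorem 1.2, arrows (1), (2), (4), (8), (9) | A(c), A(d) |
| Remark 1.3 (negative $\lambda$), Proposition 1.4 | A(a), A(f) |
| Theorems 1.5 and 1.6, Proposition 1.7 | B |

### 1.2 Earlier proofs

The use of positivity preservation to prove self-adjointness goes back to Kato [K]. It was developed on manifolds by Braverman, Milatovic and Shubin [BMS], and in $L^p$ by Milatovic [M]. Our operator-theoretic deductions in A(c)–(e) follow this standard route.

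The conjecture of [BMS] that complete manifolds satisfy $(\mathrm P_2)$ was proved by Pigola, Valtorta and Veronelli [PVV]. A proof for Dirichlet spaces is in [GPSV]. The harmonic part of A(b) for $p=2$ is due to Hua, Masamune and Wojciechowski [HMW]. Earlier removal theorems are in [HP], [HMS] and [PVV].

The only proof of the full statements known to me is that of [BLV]. It rests on the following ingredients.

1. It imports smooth monotone approximation of subsolutions, the Brezis–Kato inequality, and the Liouville theorem on complete manifolds. In [PVV] these come from averages over level sets of the Green function, followed by a Sobolev regularity theorem. The alternative in [GPSV] uses local semigroups and a probabilistic characterization of subsolutions.
2. It obtains the harmonic Liouville property from $(\mathrm U_p)$ through adjoint semigroups, equality in Hölder's inequality, and a separate Liouville theorem on the minimal domain [BLV, §4.4].
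3. It uses two constructions of cutoff functions. For $2q<n$ it imports the Harvey–Polking lemma [HP]. For $2q=n$ it uses Bessel capacities, Calderón's theorem, smooth truncation of potentials, and the comparison of capacity with Hausdorff measure [AH].

### 1.3 What is new

We replace these three ingredients as follows.

1. **Smoothing.** We allow the approximants to satisfy the differential inequality up to a small error. The heat kernel then supplies them in one computation (Lemma 1). This suffices for Kato's inequality and for the conjecture of [BMS] (Lemmas 2 and 4).
2. **The hierarchy.** Comparison with the resolvent is used for subsolutions in [BLV, §§4.1, 4.5]. We write it as a single identity which also handles solutions. One symmetrization (Lemma 3) then gives both Liouville theorems. For fixed points, Lemma 3 is a case of [HKLS, Theorem 1.1], proved there by an ergodic theorem.
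3. **Cutoffs.** We glue cutoffs $\theta_i$ on arbitrarily overlapping balls by truncating $\sum_i\theta_i^{2q}$. Hölder's inequality then controls the second derivatives, for $2q<n$ and $2q=n$ at once (Lemma 5).

Section 5, which is not needed for Theorems A and B, answers the two questions raised in [BLV, §4.2].

## 2. Smoothing with the heat kernel

### 2.1 Standard facts

We use the following properties of the minimal heat kernel $k_t(x,y)$; see [G, Chapters 7–9].

**(F1)** The kernel is smooth, symmetric and strictly positive. It satisfies $\partial_tk=\Delta_xk=\Delta_yk$ and $\int k_t(x,y)\,dy\le1$. It defines a strongly continuous contraction semigroup $P_t$ on $L^r$ for $1\le r<\infty$. On $L^2$ this is the semigroup of the Dirichlet Laplacian. For $\varphi\in C_c^\infty$ we have $P_t\varphi-\varphi=\int_0^tP_s\Delta\varphi\,ds$.

**(F2)** As $t\downarrow0$, $k_t$ and $\nabla_yk_t$ tend to $0$ locally uniformly off the diagonal.

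Indeed, $\langle P_t\varphi,\psi\rangle\to0$ for test functions with disjoint supports. So $k$, extended by zero to $t\le0$, solves $2\partial_tk=(\Delta_x+\Delta_y)k$ distributionally on $\{x\neq y\}$. It is therefore smooth there, by hypoellipticity of the heat operator.

**(F3)** $\|P_t\|_{L^p\to L^p}\le e^{-ct}$.

To check this, we may assume $p\ge2$ by duality. It suffices to consider $v=P_tf$ with $0\le f\in C_c^\infty$. Then $v$ is bounded, so $v$, $v^{p/2}$ and $v^{p-1}$ all lie in $W^{1,2}_0$, and
$$\frac d{dt}\int v^p=-\frac{4(p-1)}p\int|\nabla v^{p/2}|^2\le-pc\int v^p.$$

We also use the Lumer–Phillips theorem [EN, II.3.14–15].

**(F4)** Let $T$ be densely defined on a Banach space, with $\|(T+\lambda)\varphi\|\ge\lambda\|\varphi\|$ for all $\lambda>0$. Then $T$ is closable and $\overline T$ satisfies the same bound. Moreover,
$$\overline T\text{ generates}\iff T+1\text{ has dense range}\iff\overline T+1\text{ is bijective}.$$

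Finally, fix a smooth nondecreasing function $\beta$ with $\beta=0$ on $(-\infty,\frac12]$ and $\beta=1$ on $[1,\infty)$, all of whose positive powers are smooth. For example, take $\beta(s)=\gamma(2s-1)/(\gamma(2s-1)+\gamma(2-2s))$, where $\gamma(s)=e^{-1/s}$ for $s>0$ and $\gamma(s)=0$ otherwise.

### 2.2 Smoothing and Kato's inequality

**Lemma 1.** Let $u,f\in L^r_{\rm loc}$ with $1\le r<\infty$ and $\Delta u\ge f$. Let $\Omega\Subset M$ be open. There are smooth functions $u_t,f_t$ such that
$$\Delta u_t\ge f_t,\qquad u_t\to u\ \text{ and }\ f_t\to f\ \text{ in }L^r(\Omega)\text{ as }t\downarrow0.$$
If $u\ge0$, then $u_t\ge0$.

*Proof.* Take $0\le\chi\in C_c^\infty$ equal to $1$ near $\overline\Omega$, and put $u_t=P_t(\chi u)$. Test $\Delta u\ge f$ against $\chi\,k_t(x,\cdot)$. Since $\Delta_yk=\Delta_xk$, this gives
$$\Delta u_t(x)\ \ge\ P_t(\chi f)(x)-\int u\,\big(2\nabla\chi\cdot\nabla_yk_t(x,y)+k_t(x,y)\Delta\chi\big)\,dy\ =:\ f_t(x).$$
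The integrand is supported in a fixed compact set disjoint from $\overline\Omega$. By (F2), the integral tends to $0$ uniformly for $x\in\Omega$. Strong continuity of $P_t$ finishes the proof. ∎

The case $\alpha=1$ of the next lemma is the Brezis–Kato inequality.

**Lemma 2.** Let $u,f\in L^1_{\rm loc}$ with $\Delta u\ge f$, and let $\alpha\ge1$. If $u_+^\alpha$ and $1_{\{u>0\}}u^{\alpha-1}f$ are locally integrable, then
$$\Delta(u_+^\alpha)\ge\alpha\,1_{\{u>0\}}u^{\alpha-1}f.$$

*Proof.* Let $F$ be smooth and convex, with $F'$ nonnegative and bounded. By the chain rule, $\Delta F(u_t)\ge F'(u_t)f_t$. Let $t\downarrow0$ along a sequence for which $u_t\to u$ a.e. in $\Omega$. Both $F(u_t)$ and $F'(u_t)f_t$ converge in $L^1(\Omega)$, so $\Delta F(u)\ge F'(u)f$.

Apply this to such functions $F_j$ with $F_j=0$ on $(-\infty,0]$ and $F_j'(s)\uparrow\alpha s^{\alpha-1}$ for $s>0$. Dominated convergence gives the claim. ∎

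## 3. Proof of Theorem A

Let $-L$ be the generator of $P_t$ on $L^p$. By (F3), for $\lambda\in I$ the resolvent
$$R_\lambda=(L+\lambda)^{-1}=\int_0^\infty e^{-\lambda t}P_t\,dt$$
exists, preserves positivity, and has norm at most $1/(\lambda+c)$. The same holds on $L^q$.

For $u\in L^p$ and $\varphi\in C_c^\infty$, (F1) gives
$$\langle R_\lambda u,(\lambda-\Delta)\varphi\rangle=\langle u,R_\lambda(\lambda-\Delta)\varphi\rangle=\langle u,\varphi\rangle.$$
Thus $(\lambda-\Delta)R_\lambda u=u$. Consequently, for every $\mu\in\mathbb R$,
$$(\lambda-\Delta)\big(u-(\lambda-\mu)R_\lambda u\big)=(\mu-\Delta)u.\tag{$*$}$$

**Lemma 3.** If $u\in L^p$ and $u\le R_1u$, then $u_+$ is constant.

*Proof.* The function $v=u_+$ also satisfies $v\le R_1v$. The kernel $\kappa=\int_0^\infty e^{-t}k_t\,dt$ of $R_1$ is symmetric and strictly positive, and $\int\kappa(x,y)\,dy\le1$. Expanding the product into four integrable terms gives
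$$\iint\kappa(x,y)\big(v(x)-v(y)\big)\big(v(x)^{p-1}-v(y)^{p-1}\big)\,dx\,dy\le2\langle v^{p-1},v-R_1v\rangle\le0.$$
The integrand is nonnegative, and it is positive wherever $v(x)\ne v(y)$. So $v$ is constant a.e. ∎

**Proof of (a).** Fix $\lambda$. If $\mathrm{PP}^p_\lambda$ holds and $u\in S^p_\lambda$, then $-u\ge0$, so $u=0$. Conversely, if $u\in L^p$ and $(\lambda-\Delta)u\ge0$, then $(-u)_+\in S^p_\lambda$ by Lemma 2. Hence $\mathrm{PP}^p_\lambda$ is equivalent to $S^p_\lambda=\{0\}$. Applying $\mathrm{PP}^p_\lambda$ to $\pm u$ shows that it implies $H^p_\lambda=\{0\}$.

Now let $\lambda,\mu\in I$, and suppose $S^p_\lambda=\{0\}$. These sets decrease as $\lambda$ grows, so we may assume $\lambda>\mu$. For $u\in S^p_\mu$, identity $(*)$ and $\mathrm{PP}^p_\lambda$ give $0\le u\le(\lambda-\mu)R_\lambda u$. Therefore
$$\|u\|_p\le\frac{\lambda-\mu}{\lambda+c}\,\|u\|_p.$$
The factor is less than $1$, so $u=0$.

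Suppose instead that $H^p_\lambda=\{0\}$, and let $u\in H^p_\mu$. Then $(*)$ gives $u=(\lambda-\mu)R_\lambda u$. So $u$ lies in the domain of $L$ and $(L+\mu)u=0$. Since $L+\mu$ is invertible, $u=0$.

**Proof of (b).** With $\lambda=1$ and $\mu=0$, identity $(*)$ reads
$$(1-\Delta)(u-R_1u)=-\Delta u.$$
Under $(\mathrm P_p)$, every $u\in S_0^p$ therefore satisfies $u\le R_1u$, and is constant by Lemma 3. Under $(\mathrm U_p)$, every $u\in H^p_0$ satisfies $u=R_1u$, and is constant by Lemma 3 applied to $\pm u$.

Conversely, if $S_0^p$ contains only constants, then its subset $S_1^p$ equals $\{0\}$. If $H_0^p$ contains only constants and $\operatorname{vol}M=\infty$, then $H^p_0=\{0\}$. When $\lambda_1>0$ we have $0\in I$, so this is $(\mathrm U_p)$.

**Proof of (c).** Let $0\le V\in L^q_{\rm loc}$, $\varphi\in C_c^\infty$ and $J=|\varphi|^{q-1}\operatorname{sgn}\varphi$. Hölder's inequality gives $\langle\varphi-P_t\varphi,J\rangle\ge0$. Dividing by $t$ and letting $t\downarrow0$, we get $\langle-\Delta\varphi,J\rangle\ge0$. Hence $\langle(A+\lambda)\varphi,J\rangle\ge\lambda\|\varphi\|_q^q$, and so $\|(A+\lambda)\varphi\|_q\ge\lambda\|\varphi\|_q$ for $\lambda>0$.

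Since $Vu\in L^1_{\rm loc}$ for every $u\in L^p$, the definitions give $(A_{q,\min})^*=A_{p,\max}$. By (F4) and the Hahn–Banach theorem,
$$A_{q,\min}\text{ generates}\iff\ker(A_{p,\max}+1)=\{0\}.\tag{1}$$
For $V=0$ this kernel is $H^p_1$, which proves the first assertion. For general $V$, an element $u$ of the kernel solves $\Delta u=(V+1)u$. Lemma 2 gives $(\pm u)_+\in S^p_1$, so $(\mathrm P_p)$ forces $u=0$.

**Proof of (d).** The operator $A_{p,\max}$ is an adjoint, hence closed, so it extends $A_{p,\min}$.

Suppose both minimal operators generate. Then $A_{p,\min}+1$ is surjective, and its extension $A_{p,\max}+1$ is injective by (1). So the two coincide.

Conversely, suppose $A_{p,\min}=A_{p,\max}$. Then $A_{p,\max}+1$ is injective by the lower bound in (F4). By (1), $A_{q,\min}$ generates. Hence $A_{q,\min}+1$ is bijective, and so is its adjoint $A_{p,\min}+1$. Thus $A_{p,\min}$ generates too.

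Exchanging $p$ and $q$ gives the remaining equivalence. The last assertion follows from (c).

**Proof of (e).** $\mathrm{ESA}_V$ means $A_{2,\min}=A_{2,\max}$. Adding a bounded function to $V$ changes neither domain. So the assertions about self-adjointness are (c) and (d) with $p=q=2$.

Suppose nonnegative test functions are dense in $\mathcal D_+$, and let $u\in L^2$ satisfy $(1-\Delta)u\ge0$. Then $\langle u,(1-\Delta)\eta\rangle\ge0$ for all $\eta\in\mathcal D_+$. Taking $\eta=R_1\varphi$ with $0\le\varphi\in C_c^\infty$ gives $\langle u,\varphi\rangle\ge0$. So $u\ge0$.

**Proof of (f).** If $u\in S^s_\lambda$, then Lemma 2 with $\alpha=s/r$ gives $u^\alpha\in S^r_\lambda$. ∎

## 4. Proof of Theorem B

We first treat complete manifolds. The result is due to [PVV]. With Lemma 1 available, the classical integration by parts of Yau [Y] proves it directly.

**Lemma 4.** A complete manifold satisfies $(\mathrm P_p)$ for every $1<p<\infty$.

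*Proof.* Let $u\in S^p_1$. Fix a point $o$ and put $\zeta=(1-d(o,\cdot)/j)_+$, which has compact support by completeness. Apply Lemma 1 with $f=u$, $r=p$ and $\Omega\supset\operatorname{supp}\zeta$. The smooth positive function $v=u_t+t$ satisfies $\Delta v\ge f_t$. Integrating by parts and completing the square,
$$\int\zeta^2v^{p-1}f_t\le-(p-1)\int\zeta^2v^{p-2}|\nabla v|^2-2\int\zeta v^{p-1}\nabla\zeta\cdot\nabla v\le\frac1{p-1}\int v^p|\nabla\zeta|^2.$$
As $t\downarrow0$, both $v$ and $f_t$ tend to $u$ in $L^p(\Omega)$. Hence
$$\int\zeta^2u^p\le\frac{\|u\|_p^p}{(p-1)j^2}.$$
Letting $j\to\infty$ gives $u=0$. ∎

For a smooth function $\theta$ on $\mathbb R^n$, write $[\theta]=|\nabla\theta|^2+|\nabla^2\theta|$.

**Lemma 5.** Let $1<q\le n/2$, and let $E\subset\mathbb R^n$ be compact with $\mathcal H^h(E)<\infty$. There are smooth functions $\varphi_j:\mathbb R^n\to[0,1]$ and compact sets $T_j$ such that
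$$\varphi_j=0\text{ near }E,\qquad\varphi_j=1\text{ off }T_j,\qquad|T_j|\to0,\qquad\sup_j\int[\varphi_j]^q<\infty.$$

*Proof. One ball.* Given $B(a,\delta)$ with $\delta<1/e$, put $\rho=|x-a|$ and
$$\theta=\beta(\delta/\rho)\quad\text{if }2q<n,\qquad\qquad\theta=\beta\Big(\frac{\log\rho}{\log\delta}\Big)\quad\text{if }2q=n,$$
with $\theta(a)=1$. Then $\theta$ is smooth and equals $1$ on the ball.

In the first case, $\theta=0$ for $\rho\ge2\delta$, and $[\theta]\le C\delta^{-2}$. In the second case, $\theta=0$ for $\rho\ge\sqrt\delta$, and $[\theta]\le C/(\ell\rho^2)$ with $\ell=\log(1/\delta)$, so that
$$\int[\theta]^q\le C\ell^{-q}\int_\delta^{\sqrt\delta}\frac{d\rho}\rho\le C\ell^{1-q}.$$
In both cases, therefore,
$$\int[\theta]^q\le Ch(\delta),\qquad|\operatorname{supp}\theta|\le C\delta\,h(\delta).\tag{2}$$

*Gluing.* For $j\ge3$, cover $E$ by finitely many open balls of radii $\delta_i<1/j$, with $\sum_ih(\delta_i)\le C$ independently of $j$. Let $\theta_i$ be their cutoffs, and set
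$$\sigma=\sum_i\theta_i^{2q},\qquad\varphi_j=1-\beta(\sigma),\qquad T_j=\bigcup_i\operatorname{supp}\theta_i.$$
Then $\varphi_j$ vanishes on the balls and equals $1$ off $T_j$. By (2), $|T_j|\le C/j$.

The derivatives of $\varphi_j$ vanish where $\sigma>1$. Where $\sigma\le1$, Hölder's inequality for sums gives
$$|\nabla\sigma|\le2q\sum_i\theta_i^{2q-1}|\nabla\theta_i|\le2q\Big(\sum_i[\theta_i]^q\Big)^{1/(2q)},$$
$$|\nabla^2\sigma|\le4q^2\sum_i\theta_i^{2q-2}[\theta_i]\le4q^2\Big(\sum_i[\theta_i]^q\Big)^{1/q}.$$
By the chain rule, $[\varphi_j]^q\le C\sum_i[\theta_i]^q$ everywhere, with $C$ independent of the cover. Integrate and use (2). ∎

**Proof of Theorem B(a).** Let $0\le\psi\in C_c^\infty(N)$ be supported in a chart, and put $E=K\cap\operatorname{supp}\psi$. Charts are bi-Lipschitz on compact sets and $h(2\delta)\le Ch(\delta)$. So Lemma 5 applies to $E$ in these coordinates. Since $E\subset T_j$ for all $j$, the set $E$ is null. Countably many such sets cover $K$, so $K$ is null.

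Now let $u\in L^p_{\rm loc}(N)$ be subharmonic on $M$. Since $0\le\psi\varphi_j\in C_c^\infty(M)$, we have $\langle u,\Delta(\psi\varphi_j)\rangle\ge0$. The functions $\Delta(\psi\varphi_j)-\Delta\psi$ are bounded in $L^q$ and vanish off $T_j\cap\operatorname{supp}\psi$. By Hölder's inequality,
$$\langle u,\Delta\psi\rangle\ge-C\|u\|_{L^p(T_j\cap\operatorname{supp}\psi)}\longrightarrow0.$$
A partition of unity gives $\Delta u\ge0$ on $N$.

Finally, apply this to $\pm1_U$, where $U$ is a component of $M$. Then $1_U$ is harmonic on $N$. By Weyl's lemma it agrees a.e. with a continuous function. That function takes only the values $0$ and $1$, so it is constant. Hence $U=M$.

**Proof of Theorem B(b).** Let $s\ge p$ and $u\in S_0^s(M)$. Then $u\in L^p_{\rm loc}(N)$, so $u\in S_0^s(N)$ by part (a). By Lemma 4 and Theorem A(b), $u$ is constant.

Theorem A(b), applied now on $M$, gives $(\mathrm P_s)$ for every $s\in[p,\infty)$. Theorem A(c) then gives generation at the conjugate exponents $r\in(1,q]$. ∎

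## 5. Two questions from [BLV]

In [BLV, §4.2] it is left open whether $(\mathrm U_2)$ implies $(\mathrm P_2)$. It does not, so the two levels of the hierarchy are distinct.

**Proposition 6.** For every $1<p<\infty$ there is a surface satisfying $(\mathrm U_p)$ but not $(\mathrm P_p)$. In particular, essential self-adjointness of $\Delta$ does not imply $L^2$-positivity preservation.

*Proof.* On the half-plane $M=\{z=(x,y):y>0\}$, take the metric $m\,(dx^2+dy^2)$, where
$$m=\frac{1-\beta(y/2)+\beta(y/2)\,w}{y^2},\qquad w=(1+|z|^2)^{-p}.$$
Thus $wy^{-2}\le m\le y^{-2}$, with $m=y^{-2}$ for $y\le1$ and $m=wy^{-2}$ for $y\ge2$. The volume measure is $m\,dx\,dy$, and its total mass is infinite.

By conformal invariance, harmonicity, subharmonicity and the Dirichlet integral are the Euclidean ones. Hardy's inequality $\iint|\partial_y\varphi|^2\ge\frac14\iint\varphi^2y^{-2}$ therefore gives $\lambda_1\ge\frac14$.

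The function $u=(y-2)_+$ is nonnegative, subharmonic and nonconstant, and
$$\|u\|_p^p\le\iint_{y>2}(1+x^2)^{-p/2}y^{-2}\,dx\,dy<\infty.$$
By Theorem A(b), $(\mathrm P_p)$ fails.

Now let $v\in H_0^p$. Let $B$ be the Euclidean disc with centre $z=(x,y)$ and radius $y/2$. The mean value inequality gives
$$|v(z)|^p\le C\iint_B|v(\xi,\eta)|^p\,\eta^{-2}\,d\xi\,d\eta.$$
For $y\le2/3$, the right side is at most $C\int_{\{\eta<3y/2\}}|v|^p\,d\mathrm{vol}$. So $v\to0$ uniformly as $y\downarrow0$. For every $z$ we have $\eta^{-2}\le C(1+|z|^2)^p\,m$ on $B$, so $|v(z)|\le C(1+|z|^2)$.

Schwarz reflection extends $v$ to an entire harmonic function of at most quadratic growth. Hence $v$ is a polynomial. It is $p$-integrable on almost every horizontal line in the strip $0<y<1$, so $v=0$. By Theorem A(b), $(\mathrm U_p)$ holds. ∎

The same section of [BLV] asks when the density hypothesis in A(e) is satisfied.

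**Proposition 7.** Nonnegative test functions are dense in $\mathcal D_+$ if and only if $(\mathrm P_2)$ holds.

*Proof.* One direction is in A(e). For the other, assume $(\mathrm P_2)$. Since $H_1^2=\{0\}$, the map $1-\Delta:\mathcal D\to L^2$ is an isomorphism with inverse $R_1$. So $\mathcal D$ is the domain of $L$, and every continuous functional on $\mathcal D$ has the form $\eta\mapsto\langle u,(1-\Delta)\eta\rangle$ with $u\in L^2$.

By Hahn–Banach separation, it suffices to show that this functional is nonnegative on $\mathcal D_+$ whenever $(1-\Delta)u\ge0$. For $s>0$, identity $(*)$ with $\mu=1$ and $\lambda=1+s$, together with $(\mathrm P_2)$, gives $u\ge sR_{1+s}u$. Hence, for $\eta\in\mathcal D_+$,
$$0\le s\langle u-sR_{1+s}u,\eta\rangle=\langle u,sR_{1+s}(1-\Delta)\eta\rangle\longrightarrow\langle u,(1-\Delta)\eta\rangle\quad\text{as }s\to\infty.\qquad∎$$
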